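\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A wave-Klein-Gordon system in one space dimension]{A short proof of global existence for a wave-Klein-Gordon system in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof, by integration along null lines, of the small data global existence theorem of Y.~Ma \cite{Ma} for the system
\begin{equation}\label{eq main}
\left\{
\aligned
&\Box u=v^3,\\
&\Box v+c^2v=N^{\alpha\beta}\del_\alpha u\,\del_\beta u
\endaligned
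\right.
\end{equation}
in $\RR^{1+1}$, with real data
\begin{equation}\label{eq data}
(u,\del_tu,v,\del_tv)\big|_{t=1}=(u_0,u_1,v_0,v_1).
\end{equation}
Here $\Box=\del_t^2-\del_x^2$ and $c>0$. The constants $N^{\alpha\beta}$ form a null form, that is, $N^{\alpha\beta}\xi_\alpha\xi_\beta=0$ whenever $\xi_0^2=\xi_1^2$. The data need not have compact support.

The small data theory of Klein-Gordon equations rests on the vector fields of Klainerman \cite{Kl85} and the normal forms of Shatah \cite{Sh}. For coupled wave-Klein-Gordon systems in three space dimensions, see Georgiev \cite{Ge}, Katayama \cite{Ka12}, LeFloch and Ma \cite{LM}, and Ionescu and Pausader \cite{IP}. In one dimension free waves do not decay in time and free Klein-Gordon fields decay only like $t^{-1/2}$, so the $L^2$ norm of $v^3$ just fails to be integrable in time.

The proof in \cite{Ma} uses a foliation by arcs of hyperbolae glued to half-lines. It commutes the system with at least nine vector fields, and closes a hierarchy of energies with three different growth rates, separately inside and outside a light cone. We know of no other proof.

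Our main observation is that $v^3$ is a derivative along each null line, up to errors that are small far from the light cone. It follows that $(\del_t\pm\del_x)u$ decays at an \emph{integrable} rate in $t\pm x$. With such coefficients, the energy flux of the linearized system through null lines stays bounded. The fluxes of $v$ and of its first derivatives and boost then give back all the decay that was used. Thus we commute only once, and we need no hierarchy and no special foliation.

Several ingredients come from earlier work. The change of unknown in Lemma \ref{lem energy} is one half of the linearization of the substitution $v-N^{\alpha\beta}\del_\alpha u\del_\beta u$ used in \cite{Ma}, and the use of the boost to bound second derivatives of $u$ is also taken from there. Lemma \ref{lem cubic} is a polynomial normal form in the spirit of Kosecki \cite{Ko}, Katayama \cite{Ka99} and Sunagawa \cite{Su}. Its remainder is a strong null form, for which the gain from the boost is classical \cite{Kl86,Ge}. Fluxes through null lines were combined with decay in $t\pm x$ by Luli, Yang and Yu \cite{LYY} for one-dimensional wave equations. The rates in Lemma \ref{lem decay-KG} correspond to those found by Candy and Lindblad \cite{CL} for the two components of a Dirac field.

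The note has two parts. Part 1 (Sections \ref{sec triangles} and \ref{sec identities}) fixes the notation and records three identities. Part 2 (Sections \ref{sec bootstrap} to \ref{sec conclusion}) uses them to prove the following result.

\begin{theorem}\label{thm main}
Let $\gamma>1$. There are $\vep_0,C>0$, depending only on $\gamma$, $c$ and $N^{\alpha\beta}$, such that if
\begin{equation}\label{eq small}
\sum_{k=0}^2\big\|(1+|x|)^\gamma\,\del_x^k(u_0',u_1,v_0,v_0',v_1)\big\|_{L^2(\RR)}\leq\vep\leq\vep_0,
\end{equation}
then the local solution of \eqref{eq main}--\eqref{eq data} extends to all $t\geq1$. Moreover,
\begin{equation}\label{eq decay}
|v|\leq C\vep\,(t+|x|)^{-1/2},\qquad
|(\del_t\pm\del_x)u|\leq C\vep\,(1+|t\pm x|)^{-\min(\gamma,3/2)}.
\end{equation}
\end{theorem}

This contains Theorem 1.1 of \cite{Ma}. That theorem assumes weighted bounds for all products of derivatives and boosts up to an order $N\geq9$, while \eqref{eq small} keeps only those of order at most two with no boost. Three hypotheses are not written in the displayed statement in \cite{Ma} but are assumed in its proof: $\gamma>1$ and the smallness of the weighted energy of $v$ (Section 6.1 there), and the null condition (Lemma 7.1 there, and onwards). We have made them explicit, and we claim nothing without them.

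For a different one-dimensional system, coupled through $\del_tu\del_xv-\del_xu\del_tv$ and with compactly supported data, see the recent work of Zhao \cite{Zh}.

\part{The characteristic framework}

\section{Construction of the characteristic triangles}\label{sec triangles}

\subsection{Notation}
The null condition means that $N^{\alpha\beta}\del_\alpha u\del_\beta u=\kappa(u_t^2-u_x^2)$ for a constant $\kappa$. Replace $(u,v)$ by $(c^2u,v)(1+t/c,x/c)$. This changes $\kappa$ and $\vep$ by constant factors, and reduces us to $c=1$ with data at $t=0$. Since \eqref{eq small} weakens as $\gamma$ decreases, we may also assume $1<\gamma\leq3/2$.

We write $\jb s=1+|s|$ and $s_-=\max(-s,0)$. Constants implied by $\lesssim$ depend only on $\gamma$ and $\kappa$, and $\vep\leq1$ throughout. Set
$$
a=\frac{t+x}2,\qquad b=\frac{t-x}2,\qquad\text{so that}\qquad \del_a=\del_t+\del_x,\quad \del_b=\del_t-\del_x.
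$$
With subscripts for derivatives, the system becomes
\begin{equation}\label{eq null}
u_{ab}=v^3,\qquad v_{ab}+v=f,\qquad f:=\kappa u_au_b.
\end{equation}
The reflection $x\mapsto-x$ exchanges $a$ and $b$, and preserves \eqref{eq null} and \eqref{eq small}. The words ``by symmetry'' refer to it. From now on $(u,v)$ is the maximal $C^2$ solution, defined for $0\leq t<T^*$ (see Appendix \ref{sec local}).

For a point $z=(a,b)$ with $0\leq a+b<T^*$, consider the compact triangle
$$
D_z=\{(a',b'):\ a'\leq a,\ b'\leq b,\ a'+b'\geq0\}.
$$
Its base is the interval $I_z=\{t=0,\ -2b\leq x\leq2a\}$, and its null sides are
$$
A_z=\{(a',b):-b\leq a'\leq a\},\qquad B_z=\{(a,b'):-a\leq b'\leq b\}.
$$
We denote by $\|\cdot\|_{A_z}$ and $\|\cdot\|_{B_z}$ the $L^2$ norms on these sides, with respect to $da'$ and $db'$. The lower endpoint of $A_z$ is $z_*=(-b,b)$, where $x=-2b$. Since $a$ and $b$ are not both negative,
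\begin{equation}\label{eq omega}
\jb x\geq\omega(z):=1+a_-+b_-\qquad\text{on }I_z.
\end{equation}
The fundamental theorem of calculus gives
\begin{equation}\label{eq stokes}
\|g\|_{A_z}^2+\|h\|_{B_z}^2=\frac12\int_{I_z}(g^2+h^2)\,dx+\iint_{D_z}\big(\del_b(g^2)+\del_a(h^2)\big)\,da'db'
\end{equation}
and
\begin{equation}\label{eq sobolev}
g(z)^2\leq g(z_*)^2+2\|g\|_{A_z}\|g_a\|_{A_z}.
\end{equation}

\subsection{Vector fields}
The Lorentz boost is $L=x\del_t+t\del_x=a\del_a-b\del_b$. It commutes with $\del_a\del_b$, and $L(u_au_b)=(Lu)_au_b+u_a(Lu)_b$. Hence each of the four pairs
\begin{equation}\label{eq pairs}
(U,V)=(u/2,v),\quad(u_a,v_a),\quad(u_b,v_b),\quad(Lu,Lv)
\end{equation}
solves the linear system
\begin{equation}\label{eq linear}
U_{ab}=\theta v^2V,\qquad V_{ab}+V=\kappa(u_bU_a+u_aU_b),
\end{equation}
with $\theta=1/2$ for the first pair and $\theta=3$ for the others. The functions $U,V$ are $C^1$, and \eqref{eq linear} shows that the distributions $U_{ab},V_{ab}$ are continuous. So these mixed derivatives exist classically, in either order. No further regularity is needed below.

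\section{Basic calculus along null lines}\label{sec identities}

\begin{lemma}[Energy identity]\label{lem energy}
Let $(U,V)$ solve \eqref{eq linear}, and put $\psi=V-\kappa u_aU_b$. Then
\begin{equation}\label{eq id-energy}
\del_b(V_a^2)+\del_a(\psi^2)=2\kappa\,V_a\,u_bU_a-2\kappa\,\psi\,(u_{aa}U_b+u_aU_{ab}).
\end{equation}
\end{lemma}
\begin{proof}
Multiply $\del_bV_a=-\psi+\kappa u_bU_a$ by $2V_a$, multiply $\del_a\psi=V_a-\kappa(u_{aa}U_b+u_aU_{ab})$ by $2\psi$, and add.
\end{proof}

The purpose of $\psi$ is to remove the product $V_aU_b$, whose factors will be controlled on different families of null lines.

\begin{lemma}[Identity for the Klein-Gordon component]\label{lem id-KG}
We have
\begin{equation}\label{eq id-KG}
\del_a\big(av^2+bv_b^2\big)=v^2+2vLv+2bfv_b.
\end{equation}
\end{lemma}
\begin{proof}
The left-hand side is $v^2+2avv_a+2bv_b(f-v)$, and $av_a-bv_b=Lv$.
\end{proof}

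\begin{lemma}[Identity for the wave component]\label{lem cubic}
Put $K=(v^2+\frac23v_av_b)\,v_b$ and $S=v_{aa}v_b-v_av_{ab}$. Then
\begin{align}
\del_a(u_b+K)&=(v^2+2v_av_b)f+\tfrac23v_bS,\label{eq id-wave}\\
bS&=v_a\,\del_a(Lv)-v_a^2-v_{aa}Lv.\label{eq id-S}
\end{align}
\end{lemma}
\begin{proof}
Differentiation gives
$$
K_a=2vv_av_b+(v^2+2v_av_b)v_{ab}+\tfrac23v_bS.
$$
Inserting $v_{ab}=f-v$ turns the first two terms into $(v^2+2v_av_b)f-v^3$. Since $u_{ab}=v^3$, this proves \eqref{eq id-wave}. For \eqref{eq id-S}, substitute $bv_b=av_a-Lv$ and its derivative $bv_{ab}=av_{aa}+v_a-\del_a(Lv)$ into $bS$.
\end{proof}

\part{Application to the model problem}

\section{Setting up the bootstrap argument}\label{sec bootstrap}

\subsection{Bounds on the initial line}
Let $G(x)$ be the value at $t=0$ of $|\del u|+|\del^2u|+|v|+|\del v|+|\del^2v|$, where $\del=(\del_t,\del_x)$. The equations express $u_{tt}$ and $v_{tt}$ in terms of the data. So \eqref{eq small} and the embedding $H^1(\RR)\subset L^\infty(\RR)$ give
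\begin{equation}\label{eq G}
\|\jb x^\gamma G\|_{L^2(\RR)}+\|\jb x^\gamma G\|_{L^\infty(\RR)}\lesssim\vep.
\end{equation}
At $t=0$, the quantity $|U_a|+|U_b|+|V|+|V_a|+|V_b|$ is $\lesssim G$ for the first three pairs in \eqref{eq pairs}, and $\lesssim\jb xG$ for the fourth.

\subsection{The bootstrap assumption}
Let $m(s)=\jb s^{1/2}$ for $s\geq0$ and $m(s)=\jb s$ for $s\leq0$. Then
\begin{equation}\label{eq log}
\int_{-\infty}^sm(s')^{-2}\,ds'\leq\ell(s):=1+\log\jb s.
\end{equation}
Define the continuous function
$$
X=\big(m(a)+m(b)\big)|v|+\jb a^\gamma\big(|u_a|+|u_{aa}|\big)+\jb b^\gamma\big(|u_b|+|u_{bb}|\big).
$$
By \eqref{eq G}, $X\lesssim\vep$ at $t=0$. In Sections \ref{sec flux} and \ref{sec decay} we fix a triangle $D$ of the form $D_z$ and assume that $\vep$ is small and
\begin{equation}\label{eq bootstrap}
X\leq\vep^{1/2}\qquad\text{on }D.
\end{equation}
We will deduce that $X\lesssim\vep$ on $D$, with a constant independent of $D$.

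\section{Estimates on the energy flux}\label{sec flux}

For a pair $(U,V)$ in \eqref{eq pairs}, define the flux and the initial energy by
$$
F(z)=\|V\|_{A_z}+\|V_a\|_{A_z}+\|V\|_{B_z}+\|V_b\|_{B_z},\qquad
e(z)=\big\|(U_a,U_b,V,V_a,V_b)\big\|_{L^2(I_z)}.
$$

\begin{proposition}[Flux estimate]\label{prop flux}
Under \eqref{eq bootstrap}, $F(z_0)\lesssim e(z_0)$ for every $z_0\in D$.
\end{proposition}
\begin{proof}
Let $M=e(z_0)+\sup_{D_{z_0}}F$, which is finite by compactness, and let $z=(a,b)\in D_{z_0}$. For $-a\leq b'\leq b$, the first equation of \eqref{eq linear} gives
$$
U_b(a,b')=U_b(-b',b')+\theta\int_{-b'}^a(v^2V)(a',b')\,da'.
$$
Take the $L^2$ norm in $b'$. By Minkowski's inequality, \eqref{eq bootstrap} and \eqref{eq log},
$$
\|U_b\|_{B_z}\leq e(z_0)+3\vep\int_{-b}^am(a')^{-2}\|V\|_{B_{(a',b)}}\,da'\lesssim\ell(a)M.
$$
By symmetry $\|U_a\|_{A_z}\lesssim\ell(b)M$. Also $\|U_{ab}\|_{B_z}\leq3\vep M$. Put $\lambda(s)=\jb s^{-\gamma}\ell(s)$, which is bounded and integrable on $\RR$ because $\gamma>1$. Using \eqref{eq bootstrap} again, we obtain for all $z\in D_{z_0}$
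\begin{equation}\label{eq sources}
\aligned
\|u_bU_a\|_{A_z}&\lesssim\vep^{1/2}\lambda(b)M,\\
\|u_aU_b\|_{B_z}+\|u_{aa}U_b+u_aU_{ab}\|_{B_z}&\lesssim\vep^{1/2}\lambda(a)M.
\endaligned
\end{equation}
In particular $\|\psi-V\|_{B_z}\lesssim\vep^{1/2}M$, and so $\|\psi\|_{B_z}\lesssim M$.

Now apply \eqref{eq stokes} with $g=V_a$ and $h=\psi$, and insert \eqref{eq id-energy}. For the first term on the right of \eqref{eq id-energy}, slice $D_z$ into the segments $A_{(a,b')}$. For the second, slice it into the segments $B_{(a',b)}$. The Cauchy--Schwarz inequality on each segment and \eqref{eq sources} yield
$$
\|V_a\|_{A_z}^2+\|\psi\|_{B_z}^2\lesssim e(z_0)^2+\vep^{1/2}M^2\int_\RR\lambda(s)\,ds.
$$
Hence $\|V_a\|_{A_z}+\|V\|_{B_z}\lesssim e(z_0)+\vep^{1/4}M$. By symmetry the same bound holds for $\|V_b\|_{B_z}+\|V\|_{A_z}$. Taking the supremum over $z$ gives $M\lesssim e(z_0)+\vep^{1/4}M$, and the last term is absorbed when $\vep$ is small.
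\end{proof}

By \eqref{eq omega} and \eqref{eq G}, $e(z)\lesssim\vep/\omega(z)$ for the first three pairs and $e(z)\lesssim\vep$ for the fourth. Therefore, for $z\in D$,
\begin{equation}\label{eq flux}
\big\|(v,v_a,v_b,v_{aa},v_{ab})\big\|_{A_z}\lesssim\vep/\omega(z),\qquad
\big\|(Lv,\del_aLv)\big\|_{A_z}\lesssim\vep.
\end{equation}
Since $z_*\in I_z$, inequality \eqref{eq sobolev} together with \eqref{eq omega} and \eqref{eq G} then gives
\begin{equation}\label{eq rough}
|v|+|v_a|+|v_b|\lesssim\vep/\omega,\qquad|Lv|\lesssim\vep\qquad\text{on }D.
\end{equation}

\section{Decay bounds}\label{sec decay}

Each bound in this section comes from an integration along $A_z$, where $z=(a,b)\in D$. On this segment $b$ is constant, and \eqref{eq bootstrap} gives
\begin{equation}\label{eq f}
\sup_{A_z}|f|+\|f\|_{A_z}\lesssim\vep\jb b^{-\gamma}.
\end{equation}

\subsection{The Klein-Gordon component}

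\begin{lemma}\label{lem decay-KG}
Under \eqref{eq bootstrap}, we have on $D$
\begin{equation}\label{eq decay-KG}
\big(\jb a+\jb b\big)v^2+\jb av_a^2+\jb bv_b^2\lesssim\vep^2.
\end{equation}
\end{lemma}
\begin{proof}
Integrate \eqref{eq id-KG} along $A_z$. The value at $z_*$ is $O(\vep^2)$ by \eqref{eq G}. By \eqref{eq flux} and \eqref{eq f}, the integral of the right-hand side is bounded by
$$
\|v\|_{A_z}^2+2\|v\|_{A_z}\|Lv\|_{A_z}+2|b|\,\|f\|_{A_z}\|v_b\|_{A_z}\lesssim\vep^2.
$$
Thus $|av^2+bv_b^2|\lesssim\vep^2$. Since $\jb s=s+1+2s_-\leq s+2\omega$ for $s=a$ and for $s=b$, \eqref{eq rough} gives
$$
\jb av^2+\jb bv_b^2\leq av^2+bv_b^2+2\omega(v^2+v_b^2)\lesssim\vep^2.
$$
The other two terms are bounded by symmetry.
\end{proof}

\subsection{The wave component}

\begin{lemma}\label{lem decay-u1}
Under \eqref{eq bootstrap}, $|u_b|\lesssim\vep\jb b^{-\gamma}$ on $D$.
\end{lemma}
\begin{proof}
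From $bv_av_b=av_a^2-v_aLv$, \eqref{eq rough} and \eqref{eq decay-KG}, we get $\jb b|v_av_b|\lesssim\vep^2$. Hence $|K|\lesssim\vep^3\jb b^{-3/2}$ on $D$, and in particular at $z$ and $z_*$.

Next, apply the Cauchy--Schwarz inequality and \eqref{eq flux} both to the definition of $S$ and to \eqref{eq id-S}. This gives $\jb b\int_{A_z}|S|\,da'\lesssim\vep^2$. As $|v_b|\lesssim\vep\jb b^{-1/2}$, we find
$$
\int_{A_z}|v_bS|\,da'\lesssim\vep^3\jb b^{-3/2}.
$$
By \eqref{eq flux} and \eqref{eq f},
$$
\int_{A_z}\big|(v^2+2v_av_b)f\big|\,da'\lesssim\vep^3\jb b^{-\gamma}.
$$
Finally $|u_b(z_*)|\lesssim\vep\jb b^{-\gamma}$ by \eqref{eq G}. Since $\gamma\leq3/2$, integrating \eqref{eq id-wave} along $A_z$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem decay-u2}
Under \eqref{eq bootstrap}, $|u_{bb}|\lesssim\vep\jb b^{-\gamma}$ on $D$.
\end{lemma}
\begin{proof}
For any pair in \eqref{eq pairs}, integrate $U_{ab}=\theta v^2V$ along $A_z$. By \eqref{eq flux} and \eqref{eq decay-KG},
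$$
|U_b(z)-U_b(z_*)|\leq3\sup_{A_z}|v|\;\|v\|_{A_z}\|V\|_{A_z}\lesssim\vep^3\jb b^{-1/2}.
$$
Take $U=u_b$ and then $U=Lu$. In view of \eqref{eq G} and $\gamma\leq3/2$, we obtain
$$
|u_{bb}|\lesssim\vep,\qquad|\del_b(Lu)|\lesssim\vep\jb b^{1-\gamma}.
$$
The first bound settles the case $|b|\leq1$. For $|b|\geq1$, use the identity
$$
bu_{bb}=av^3-u_b-\del_b(Lu).
$$
Here $|av^3|\lesssim\vep^3\jb b^{-1/2}$ by \eqref{eq decay-KG}, and $u_b$ is bounded by Lemma \ref{lem decay-u1}. So the right-hand side is $O(\vep\jb b^{1-\gamma})$.
\end{proof}

\section{Closing the bootstrap argument}\label{sec conclusion}

\begin{proof}[Proof of Theorem \ref{thm main}]
Assume \eqref{eq bootstrap}. Then $m(a)|v|\lesssim\vep$, by \eqref{eq decay-KG} when $a\geq0$ and by \eqref{eq rough} when $a\leq0$. Together with Lemmas \ref{lem decay-u1} and \ref{lem decay-u2} and symmetry, this shows that
\begin{equation}\label{eq improved}
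X\leq\vep^{1/2}\ \text{ on }D\qquad\Longrightarrow\qquad X\leq C_1\vep\ \text{ on }D,
\end{equation}
where $C_1$ depends only on $\gamma$ and $\kappa$. Enlarge $C_1$ so that $X\leq C_1\vep$ at $t=0$, and take $\vep$ so small that $C_1\vep<\vep^{1/2}$.

Suppose that $X(z_0)\geq\vep^{1/2}$ at some point $z_0$ with $t<T^*$. Among the points of the compact set $D_{z_0}$ where $X\geq\vep^{1/2}$, choose one, $z$, with the least value of $t$. This value is positive, and all other points of $D_z$ lie at earlier times. By continuity $X\leq\vep^{1/2}$ on $D_z$. Then \eqref{eq improved} gives $X(z)<\vep^{1/2}$, a contradiction.

Hence \eqref{eq bootstrap} holds on every triangle, so \eqref{eq rough}, \eqref{eq decay-KG} and $X\leq C_1\vep$ hold for all $0\leq t<T^*$. In particular $(u_a,u_b,v,v_a,v_b)$ is bounded, and $T^*=\infty$ by Lemma \ref{lem local}. In the original variables, \eqref{eq decay-KG} and $X\leq C_1\vep$ give \eqref{eq decay}.
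\end{proof}

\appendix

\section{Recall of the local theory}\label{sec local}

For $Y=(u_a,u_b,v,v_a,v_b)$, the system \eqref{eq null} reads
\begin{equation}\label{eq first-order}
\del_tY+\operatorname{diag}(-1,1,0,-1,1)\,\del_xY=P(Y):=\big(v^3,\ v^3,\ \tfrac12(v_a+v_b),\ f-v,\ f-v\big).
\end{equation}
Conversely, \eqref{eq first-order} preserves the constraint $Y_4-Y_5=2\del_xY_3$, and $u$ is recovered from $u_0$ and $u_t=\frac12(Y_1+Y_2)$. Condition \eqref{eq small} implies $Y(0)\in H^2(\RR)$. The following fact is standard.

\begin{lemma}\label{lem local}
If $Y(0)\in H^k(\RR)$ with $k\geq2$, then \eqref{eq first-order} has a unique maximal solution
$$
Y\in C([0,T^*);H^k)\cap C^1([0,T^*);H^{k-1}).
$$
If $Y$ is bounded on $[0,T^*)\times\RR$, then $T^*=\infty$.
\end{lemma}
\begin{proof}
The linear flow translates each component, so it is isometric on the algebra $H^k$. Picard iteration gives a unique solution on a time interval that depends only on $\|Y(0)\|_{H^k}$. The product estimate $\|P(Y)\|_{H^k}\leq C_k(1+\|Y\|_{L^\infty}^2)\|Y\|_{H^k}$ and Gronwall's inequality keep $\|Y\|_{H^k}$ bounded on bounded time intervals as long as $Y$ is bounded.
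\end{proof}

By Sobolev embedding $Y$ is $C^1$, so $u$ and $v$ are $C^2$. The lemma also shows that the global solution of Theorem \ref{thm main} keeps any higher Sobolev regularity of the data, such as that assumed in \cite{Ma}.

\end{document}
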